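\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbb T}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}

\begin{document}

\title{Frey motives of higher rank and the equation $x^4+dy^2=z^p$}
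\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For infinitely many $d$, the modular method for $x^4+dy^2=z^p$ is blocked by an elliptic curve without complex multiplication which has all the local properties of a Frey curve. We give a way to discard such curves for every large exponent. To a solution and an auxiliary prime $\ell$ we attach a motive of rank $\ell$, prove that it is automorphic over $\Q$, and lower its level on $\GL_\ell$. It follows that a condition on class groups at a single prime $\ell$, which can be chosen freely, rules out solutions for all large $p$. Taking $\ell=5$, we prove that $x^4+943y^2=z^p$ has no non-trivial primitive solutions for $p$ large, in spite of the identity $3^4+943=2^{10}$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $d>3$ be a square-free integer, let $K=\Q(\sqrt{-d})$ and let $p$ be a prime. We study the equation
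\begin{equation}\label{eq:main}
x^4+dy^2=z^p .
\end{equation}
A solution $(a,b,c)$ is \emph{primitive} if $\gcd(a,b,c)=1$ and \emph{non-trivial} if $abc\neq0$. Its Frey curve \cite{Ell,PV} is the $\Q$-curve
\[
E_{a,b}:\ Y^2=X^3+4aX^2+2(a^2+b\sqrt{-d})X .
\]
Golfieri Madriaga, Pacetti and Villagra Torcomian \cite{GPV} showed, by comparing endomorphism algebras, that for large $p$ this curve is congruent modulo $p$ to an elliptic curve over $K$ with good reduction outside $2$. When $d\equiv3\pmod 8$ is prime and $3$ does not divide the class number $h_K$, no suitable curve exists, and they conclude that \eqref{eq:main} has no non-trivial primitive solutions for large $p$.

For other values of $d$ such curves do exist. Consider the set
\[
\cE_d=\{E_{a,b}\ :\ a,b\text{ odd},\ a^4+db^2=2^k\text{ for some }k\ge9\}.
\]
It is finite by \cite{DG}, and it is non-empty for infinitely many $d$, namely at least for the square-free parts of the numbers $2^k-1$ with $k\ge9$. Its members have good reduction outside $2$ and potentially multiplicative reduction at $2$. This is exactly what remains of a Frey curve with $c$ even after lowering the level. They have no complex multiplication, so large image theorems say nothing about them. Traces of Frobenius and inertial types do not discard them either. Obstructions of this kind are a standard difficulty in the modular method. The usual remedies, the symplectic argument of Halberstadt and Kraus \cite{HK} and the use of quadratic reciprocity by Chen and Siksek \cite{CS}, apply to exponents in certain congruence classes.

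\medskip
\noindent{\bf Question:} Can the curves in $\cE_d$ be discarded for all large $p$?
\medskip

We reduce this to a finite computation in number fields that do not depend on $p$. The set $\cE_d$ is empty unless $d\equiv7\pmod8$, so assume this congruence. Then $2=\fp\bar\fp$ in $K$. Let $\varpi$ generate the first principal power of $\fp$ and put $\tau=\varpi/\bar\varpi$. For a prime $\ell\nmid 2dh_K$ we have the totally real fields
\[
F_0=K(\zeta_\ell)^+,\qquad F_1=\Q(\tau^{1/\ell}+\tau^{-1/\ell}),
\]
of degrees $\ell-1$ and $\ell$.

\begin{defi}
A quadratic extension of a totally real field is \emph{balanced} if it is unramified at all finite primes and the numbers of split and of non-split real places differ by at most $2$.
\end{defi}

\begin{thmA}
Let $d\equiv7\pmod8$ be square-free. Suppose that there is one prime $\ell\ge5$, inert in $K$ and having $2$ as a primitive root, such that:
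\begin{enumerate}
\item $\ell$ divides neither $h_K$ nor $h_{F_0}$;
\item no curve in $\cE_d$ has reduction at $\ell$ geometrically isogenous to $Y^2=X^3+X$;
\item neither $F_0$ nor $F_1$ has a balanced quadratic extension.
\end{enumerate}
Then for every large enough prime $p$, equation \eqref{eq:main} has no primitive solution with $c$ even. If $d\notin\{7,15,31,47,127,255\}$, it has no non-trivial primitive solution at all.
\end{thmA}

Condition (2) is mild, as the curves in $\cE_d$ have no complex multiplication. The essential condition is (3), which says that a $2$-descent succeeds for the equation with exponent $\ell$. So the theorem carries a descent from one small exponent to all large ones. The hypotheses can be checked by hand in a case where $\cE_d$ is not empty.

\begin{thmB}
The equation $x^4+943y^2=z^p$ has no non-trivial primitive solutions when the prime $p$ is large enough.
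\end{thmB}

The Frey objects of Darmon \cite{Dar} and the hypergeometric motives of Golfieri and Pacetti \cite{GP} have rank two. Rank two is not needed to make the ramification disappear modulo $p$. It suffices to have a family of motives whose monodromy is unipotent where $z$ vanishes and of order two where $x$ vanishes, and there is a hypergeometric family of this kind in each odd rank. In prime rank $\ell$, its reduction modulo $\ell$ is induced from a quadratic character, which is the character of the $2$-descent for the exponent $\ell$.

We use this congruence twice. First, since $d>0$, the character lives on a totally real field, and this lets us prove that the motive is automorphic over $\Q$. (Potential automorphy, which is known much more generally \cite{BLGGT,PT}, would be of no use, since the field would vary with the solution.) Lowering the level modulo $p$ then leads to finitely many automorphic representations of $\GL_\ell$. Second, one of them must have the same Hecke polynomials at small primes as the Frey motives. We show that this forces its own reduction modulo $\ell$ to be induced from a quadratic character. That character is now unramified, and it defines a balanced extension.

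We do not settle \eqref{eq:main} for every $d$. We expect that a suitable $\ell$ always exists, but we cannot prove it, and our proof gives no explicit bound for $p$. The $abc$ conjecture would imply the asymptotic result for all $d$. Alp\"oge has announced a proof of Vojta's conjecture, in an archive that gives the statements without the proofs (see \cite[\S1.4]{Tur}). Nothing below depends on it.

Section \ref{sec:motives} constructs the motives, proves their automorphy, computes their monodromy at $2$ and establishes the group theory that we need. In Section \ref{sec:appl} we first extract what rank two gives, then lower the level in rank $\ell$, and finally prove Theorems A and B.

\section{Frey motives of higher rank}\label{sec:motives}

We write $\Gal_F$ for the absolute Galois group of a field $F$, $\epsilon$ for the cyclotomic character, $\omega$ for its reduction and $\eta$ for the quadratic character of $K$. Frobenius elements are geometric unless we say otherwise, and $\epsilon^{-1}$ has Hodge--Tate weight $1$. For a regular algebraic polarizable cuspidal representation $\pi$ we denote its Galois representations by $r_\lambda(\pi)$. We use freely their purity and local-global compatibility at all primes (\cite[Theorem 2.1.1]{BLGGT}, \cite{Car}).

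In this section $\ell\ge5$ is any prime unramified in $K$. Let $\T=(\mathrm{Res}_{K/\Q}\Gm)/\Gm$. The group $\Gal_\Q$ acts on $\T[\ell]$ by $\kappa=\omega\eta$, and $\kappa$ identifies $\Gal(F_0/\Q)$ with $\F_\ell^\times$.

\subsection{The construction}
For $A\in K^\times$ with $\Tr A\neq0$, consider the variety over $\Q$
\[
U_A=\Big\{([a_1],\dots,[a_\ell])\in\T^\ell\ :\ \prod[a_i]=[A],\ \Tr a_i\neq0\Big\},
\]
and on it the invertible function
\[
f_A=\frac{A}{a_1\cdots a_\ell}\,\prod_i\Tr a_i .
\]
This function is also defined over $\Q$. Let $X_A\to U_A$ be the double cover $y^2=f_A$.

\begin{defi}
For a prime $\lambda$, let $M_\lambda(A)$ be the part of $H_c^{\ell-1}(X_{A,\overline\Q},\Q_\lambda)$ on which the covering involution acts by $-1$.
\end{defi}

Over $K$ we can use the coordinates $x_i=-\bar a_i/a_i$. Then
\begin{equation}\label{eq:coords}
\prod x_i=t_A:=-\bar A/A,\qquad 1-t_A=\frac{\Tr A}{A},\qquad f_A=A\prod(1-x_i).
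\end{equation}
Let $\cL$ be the rank one sheaf on $\Gm$ attached to $\sqrt{1-x}$, extended by zero at $x=1$. For $n\geq2$ let $m:\Gm^n\to\Gm$ be the product map and put $\cH_n=R^{n-1}m_!\cL^{\boxtimes n}$. By \eqref{eq:coords}, the restriction of $M_\lambda(A)$ to $\Gal_K$ is the fibre of $\cH_\ell$ at $t_A$, twisted by the character of $K(\sqrt A)/K$.

With $\Q_\lambda$-coefficients, $\cH_n$ is a hypergeometric sheaf, and \cite[Theorem 8.4.2]{Katz} gives the following facts. The other sheaves $R^im_!\cL^{\boxtimes n}$ vanish. Away from $0,1,\infty$, the sheaf $\cH_n$ is lisse of rank $n$ and pure of weight $n-1$. Its monodromy at $0$ is regular unipotent, its monodromy at $\infty$ has all eigenvalues $-1$, and for odd $n$ its monodromy at $1$ has order two.

\begin{lemma}\label{lem:geom}
The sheaf $\cH_n$ is lisse on $\mathbb P^1\setminus\{0,1,\infty\}$ over $\Z[1/2\lambda]$. Let $\fq$ be an odd prime of $K$ at which $A$, $\bar A$ and $\Tr A$ are units. If $\fq\nmid\lambda$, then $M_\lambda(A)|_{\Gal_K}$ is unramified and pure of weight $\ell-1$ at $\fq$. If $\fq\mid\lambda$, it is crystalline at $\fq$, with weights in $[0,\ell-1]$.
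\end{lemma}

\begin{proof}
Compactify $\{\prod x_i=t\}$ by a smooth projective fan fine enough for each $x_i$ to extend to a map to $\mathbb P^1$. Any $n-1$ of the $x_i$ form a basis of the character lattice, and when $t\ne1$ they cannot all equal $1$ at the same point. So the divisors $x_i=1$ and the toric boundary form a divisor with normal crossings relative to $\Z[1/2][t,1/t(1-t)]$. The sheaf $\cL^{\boxtimes n}$ is tame along it, which gives the first two assertions.

The normalization of this compactification in $X_A$ is locally given by the square root of a unit times a monomial. A toroidal resolution of it is a smooth projective variety $\overline X$ with good reduction at $\fq$. Being pure of weight $\ell-1$, the space $M_\lambda(A)$ injects into $H^{\ell-1}(\overline X)$, and the last assertion follows.
\end{proof}

By Abhyankar's lemma, if $\fq\nmid2\lambda$ and $v_\fq(t)=e>0$, then inertia at $\fq$ acts on the fibre at $t$ through the $e$-th power of the monodromy at $0$. The same holds for $1-t$ and the monodromy at $1$. For almost all primes $q$, the trace of Frobenius at $q$ on $M_\lambda(A)$ is
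\begin{equation}\label{eq:trace}
\sum_{u\in U_A(\F_q)}\Big(\frac{f_A(u)}q\Big).
\end{equation}
This is an integer independent of $\lambda$. By purity, the semisimplification of $M_\lambda(A)$ is therefore self-dual with multiplier $\epsilon^{1-\ell}$.

The cyclic shift of the coordinates acts on $U_A$ and preserves $f_A$. Its fixed scheme is
\[
Z_A=\{[a]\in\T:[a]^\ell=[A]\},
\]
a torsor under $\T[\ell]$. All its complex points are real. If $t_A$ is not an $\ell$-th power in $K$, then $Z_A$ is the spectrum of a totally real field $F_A$ of degree $\ell$. Let $\chi_A$ be the character of $F_A(\sqrt{f_A})/F_A$.

\begin{lemma}\label{lem:cong}
Suppose that $t_A\notin K^{\times\ell}$. Then the reduction of $M_\ell(A)$ is $\Ind_{F_A}^\Q\chi_A$, and it is absolutely irreducible. Complex conjugation has trace $\pm1$ on every $M_\lambda(A)$.
\end{lemma}

\begin{proof}
The induced representation acts by signed permutation matrices, and the permutation attached to $g$ is an affine map of $\F_\ell$ with slope $\kappa(g)$. Complex conjugation acts diagonally. Its entries are the signs of $\Tr a$ for the complex roots of $a^\ell=A$. These roots form a regular polygon with an odd number of vertices, so the signs add up to $\pm1$. In particular, the $\ell$ characters of the diagonal subgroup of the image are not all equal. They are permuted by an $\ell$-cycle, so they are distinct, and the representation is absolutely irreducible.

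Modulo $\ell$, only the fixed points of the shift contribute to \eqref{eq:trace}. Hence both representations have the same trace. The irreducible one is then a constituent of the other, and the dimensions agree. Finally, the trace of complex conjugation is independent of $\lambda$, by comparison with Betti cohomology.
\end{proof}

The same count shows that the reduction modulo $\ell$ of $\cH_\ell$ is the direct image of $\cL$ under $w\mapsto w^\ell$.

\subsection{Automorphy}
We will use a lifting theorem in a case where the characteristic equals the dimension. Following Thorne \cite[Definition 2.20]{Th17} (see also \cite{GHT}), a finite subgroup $\Gamma\subset\GL_n(k)$, with $k=\overline\F_\ell$, is \emph{adequate} if $H^1(\Gamma,k)=H^1(\Gamma,M_n(k)/k)=0$ and the semisimple elements of $\Gamma$ span $M_n(k)$. The result we need is \cite[Theorem 9.1]{Th12}, as extended in \cite[Corollary 7.3]{Th17}:

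\begin{quote}
Let $E$ be a CM field with $\zeta_\ell\notin E$. Let $\rho$ be a regular, ordinary, polarized $\ell$-adic representation of $\Gal_E$, unramified almost everywhere, with $\bar\rho(\Gal_{E(\zeta_\ell)})$ adequate. If $\bar\rho$ and its multiplier come from an ordinary regular algebraic polarized cuspidal representation, then $\rho$ is automorphic.
\end{quote}

\begin{thm}\label{thm:aut}
Suppose that $t_A\notin K^{\times\ell}$, and that $A$ and $\Tr A$ are units at the primes above $\ell$. Then $M_\ell(A)$ is crystalline and ordinary at $\ell$, with weights $0,\dots,\ell-1$. There is a regular algebraic self-dual cuspidal representation $\pi_A$ of $\GL_\ell(\mathbb A_\Q)$ such that $r_\lambda(\pi_A)\simeq M_\lambda(A)^{ss}$ for all $\lambda$.
\end{thm}

\begin{proof}
Put $\rho=M_\ell(A)$.

\emph{Ordinarity.} By Lemma \ref{lem:geom}, $\rho$ is crystalline at $\ell$ with weights in $[0,\ell-1]$. On $Z_A$ we have $f_A=A(1-w)^\ell$ with $w^\ell=t_A$, and this is a unit at $\ell$. So $\chi_A$ is unramified above $\ell$, and inertia acts on $\bar\rho$ as on the functions on a $\mu_\ell$-torsor. Filtering by degree, its constituents are $1,\omega^{-1},\dots,\omega^{1-\ell}$.

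Let $D$ be a strongly divisible lattice for $\rho$ over $W(\overline\F_\ell)$. The Fontaine--Laffaille functor is exact in the range $[0,\ell-1]$, and it sends a simple object of rank $h$ to a tame character of exact level $h$ \cite[Th\'eor\`emes 3.3, 5.3 and 8.4]{FL}. So the simple constituents of $D/\ell D$ have rank one, and their weights are congruent to $0,\dots,\ell-1$ modulo $\ell-1$. By self-duality they are exactly $0,\dots,\ell-1$.

For $1\le j\le\ell$, the lowest weight of $\bigwedge^jD$ is $w_j=j(j-1)/2$, and the reduction of $\bigwedge^jD$ has a rank one subquotient of that weight. Thus $\ell^{-w_j}\varphi$ is not topologically nilpotent on $\bigwedge^jD$. The Newton and Hodge polygons of $D$ therefore agree, and $\rho$ is ordinary.

\emph{Adequacy.} Let $\Gamma=\bar\rho(\Gal_{\Q(\zeta_\ell)})$ and let $V$ be its diagonal subgroup. Since $K\not\subset\Q(\zeta_\ell)$, the quotient $\Gamma/V$ is the dihedral group $D_\ell$ of order $2\ell$. The commutator of complex conjugation with an $\ell$-cycle is a non-scalar element of $V$. Hence the diagonal characters of $V$ are distinct, and $V$ spans the diagonal matrices. Elements lying over reflections have order dividing $4$, so they are semisimple. Any two points of $\F_\ell$ are exchanged by a reflection, and it follows that the semisimple elements span $M_\ell(k)$. Clearly $H^1(\Gamma,k)=0$. As $V$ is a $2$-group and the permutation module $k^\ell$ is projective over $D_\ell$,
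\[
H^1(\Gamma,M_\ell(k)/k)=H^1(D_\ell,k^\ell/k)=H^2(D_\ell,k)=0 .
\]

\emph{Residual automorphy.} Let $\Omega$ be the compositum of $K(\zeta_\ell)$ and the field cut out by $\bar\rho$. By \cite[Lemma 4.1.2]{CHT} there is a solvable CM field $E$, linearly disjoint from $\Omega$, whose primes above $\ell$ are split over $E^+$ and split completely in $\Omega E$. The field $L=F_AE$ is CM, because $F_A$ is totally real.

For each conjugate pair $\{v,v^c\}$ of primes of $E$ above $\ell$, let $v_1,\dots,v_\ell$ be the primes of $L$ above $v$. Choose an algebraic $\ell$-adic character $\Psi$ of $\Gal_L$ having weight $i$ at all embeddings over $v_i$, and weight $-i$ at those over $v_i^c$. For $N$ sufficiently divisible,
\[
\rho'=\Ind_L^E\big(\chi_A\cdot(\Psi/\Psi^c)^N\big)
\]
is conjugate self-dual, crystalline, regular and ordinary, and it reduces to $\bar\rho|_{\Gal_E}$. The multipliers are congruent because $\omega^{\ell-1}=1$. Over $EF_0$ the representation $\rho'$ is irreducible and induced from a cyclic extension, so it is automorphic by \cite{AC}. By solvable descent \cite[Lemma 2.2.2]{BLGGT} it is automorphic over $E$.

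The lifting theorem now shows that $\rho|_{\Gal_E}$ is automorphic. A second solvable descent gives $\pi_A$, and \eqref{eq:trace} gives the statement for all $\lambda$.
\end{proof}

\begin{remark}
It matters that the motive is defined over $\Q$. Over $K(\zeta_\ell)$ the residual image has a quotient of order $\ell$ and is not adequate.
\end{remark}

\subsection{Monodromy at $2$}
The family is wildly ramified at $2$, but it behaves like a Tate curve close to $t=0$. We need this integrally, and uniformly in $p$. For $n\in\{2,\ell\}$ and all large $p$, the facts quoted from \cite{Katz} about vanishing, rank and local monodromy hold also with coefficients in $\Z_p$ and $\F_p$, since the Betti versions of the sheaves are finitely generated over $\Z$.

\begin{prop}\label{prop:two}
Let $p$ be large, and let $t\in\Q_2^\times$ satisfy $v_2(t)>3\ell$ and $v_2(t)\not\equiv2\ell\pmod p$. Then the image of the inertia group $I_2$ on the fibre at $t$ of $\cH_\ell$, with $\F_p$-coefficients, is generated by a regular unipotent element.
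\end{prop}

\begin{proof}
Let $R=W(\overline\F_2)[[s]]$, and pull $\cH_\ell$ back to $R[1/2s]$ by $x=2^{3\ell}s$. The elements $1-8\zeta s^{1/\ell}$, with $\zeta^\ell=1$, are squares in $R[s^{1/\ell}]$. By the description of $\cH_\ell$ modulo $\ell$, the $\ell$-adic monodromy group over $R[1/2s]$ is pro-$\ell$. In particular, wild inertia along the divisor $2=0$ acts trivially.

Over a henselian discretely valued field, the alternating trace of an inertia element on compactly supported cohomology is an integer independent of the coefficient prime \cite[Proposition 4.2]{Vid}. Applying this to the double cover and to its base, we see that wild inertia also acts trivially on the $p$-adic sheaf. By Abhyankar's lemma \cite[XIII.5]{SGA1}, the sheaf modulo $p$ becomes constant after adjoining $2^{1/N}$ and $s^{1/N}$, for some odd $N$. Therefore its fibre at $t$ is isomorphic, as an $I_2$-module, to its fibre $\Psi_t$ at the tangential base point $x=tT$ over the field of Puiseux series in $T$.

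Work over $\Q_2^{nr}$, which contains $\mu_p$. Let $\gamma$ generate the geometric inertia group at $0$. It is regular unipotent on $\Psi_t$ and commutes with $I_2$, so $I_2$ acts by polynomials in $\gamma-1$. As the action is tame, it suffices to show that it is unipotent and non-trivial on $\ker(\gamma-1)^2$.

Let $\Lambda=\F_p[\varepsilon]/(\varepsilon^2)$, and let $\cK$ be the Kummer sheaf of rank one over $\Lambda$ on which $\gamma$ acts by $1+\varepsilon$. Its fibre $\cK_u$ is a character of $I_2$ with values in $1+\varepsilon\F_p$, trivial exactly when $p\mid v_2(u)$. The module $B=H^1_c(\Gm,\cL\otimes\cK)$ is free of rank one over $\Lambda$, and the other cohomology groups vanish. Modulo $\varepsilon$ it is the fibre of $\cL$ at $0$, on which $I_2$ acts trivially. By the K\"unneth formula,
\[
H^1_c(\Gm,\cH_n\otimes\cK)=B^{\otimes n}\qquad(n=2,\ell).
\]
The local invariants $(\cH_n\otimes\cK)^{\gamma}$ at $0$ inject into this group, because the monodromy at $\infty$ has no invariants. They consist of the elements $-(\gamma-1)v+\varepsilon v$ with $v\in\ker(\gamma-1)^2$. Both sides have dimension $2$ over $\F_p$, so the injection is bijective. Hence $\ker(\gamma-1)^2\subset\Psi_t$ is a free $\Lambda$-module of rank one on which $I_2$ acts by $B^n\cK_t^{-1}$.

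The sheaf $\cH_2$ is the first cohomology of the Legendre curve $Y^2=X(1-X)(X-x)$. This curve is split multiplicative at $x=0$, with Tate parameter $(x/16)^2+\cdots$. Thus $B^2=\cK_{16}$, and so $B=\cK_4$. For $n=\ell$ we get the character $\cK_{4^\ell/t}$, which is non-trivial by hypothesis.
\end{proof}

\subsection{Recognizing induced representations}
Lowering the level will only preserve characteristic polynomials. The next lemma shows that they suffice to recover the shape found in Lemma \ref{lem:cong}.

\begin{lemma}\label{lem:group}
Let $\bar\sigma:\Gal_\Q\to\GL_\ell(\overline\F_\ell)$ be continuous and semisimple, with complex conjugation non-scalar. Suppose that each $\bar\sigma(g)$ has the characteristic polynomial of a signed permutation matrix whose permutation is affine of slope $\kappa(g)$. Then one of the following holds.
\begin{enumerate}
\item[(i)] The restriction $\bar\sigma|_{\Gal_{F_0}}$ is the sum of a character and of the $\ell-1$ conjugates (not necessarily distinct) of a character $\psi$. All these characters have order at most $2$.
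\item[(ii)] In some basis $\bar\sigma$ acts by signed permutation matrices, with affine permutations. It is irreducible, and $\Gal_{F_0}$ permutes the coordinate lines through the full group of translations.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G$ be the image of $(\bar\sigma,\kappa)$, and let $H\subset G$ be the kernel of $\kappa$. Since $X^\ell\pm1=(X\pm1)^\ell$, all eigenvalues of elements of $H$ are $\pm1$. So $H$ has exponent dividing $2\ell$, and it is solvable by Burnside's theorem. It acts faithfully and semisimply, so it has no non-trivial normal $\ell$-subgroup. Its Fitting subgroup $V$ is therefore an elementary abelian $2$-group, which is its own centralizer in $H$. Sylow $2$-subgroups of $H$ are abelian, hence equal to $V$. Thus $H/V$ is an $\ell$-group, and it permutes faithfully the characters of $V$ occurring in $\bar\sigma$.

Suppose that $H\ne V$. Then there are $\ell$ distinct characters, permuted cyclically by $H/V$. So $\bar\sigma$ is irreducible, and $G$ permutes the eigenlines through the normalizer of an $\ell$-cycle, which is the affine group. The characteristic polynomials show that $\bar\sigma$ is self-dual. The eigenlines are mutually orthogonal for the invariant form, and an orthonormal basis along them gives (ii).

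Suppose that $H=V$. Then $G$ has order prime to $\ell$, and we lift $\bar\sigma$ to a complex representation $W=\bigoplus_\chi W_\chi$, decomposed under $V$. If $g\notin V$, an affine map of slope $\kappa(g)$ has one fixed point, so $\tr(gv\mid W)=\pm1$ for all $v\in V$. By Parseval's identity,
\[
\sum_{\chi^g=\chi}|\tr(g\mid W_\chi)|^2=1 .
\]
The terms are totally non-negative algebraic integers. Hence exactly one of them, say that of $\chi_g$, is non-zero, and the corresponding trace is a unit. The character $\chi_g$ depends only on $gV$. For a prime $r$ we have $\tr(g^r\mid W_{\chi_g})\equiv\tr(g\mid W_{\chi_g})^r\pmod r$, so $\chi_{g^r}=\chi_g$ whenever $g^r\notin V$. As $G/V$ is cyclic, all the $\chi_g$ are equal to one $G$-invariant character $\chi_0$.

The complement $W'$ of $W_{\chi_0}$ is non-zero, because complex conjugation lies in $V$. Its character vanishes outside $V$, so $W'$ is invariant under twisting by characters of $G/V$. Looking at the eigenvalues of an element that generates $G/V$, we see that $\ell-1$ divides $\dim W'$. The same applies to the sum of the $W_\chi$ over any one orbit of characters $\chi\neq\chi_0$. So there is a single such orbit, $\dim W'=\ell-1$, and (i) holds.
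\end{proof}

\section{Applications to the equation $x^4+dy^2=z^p$}\label{sec:appl}

Let $d$ and $\ell$ be as in Theorem A. We suppose that there is a sequence of non-trivial primitive solutions $(a,b,c)$ with $p\to\infty$, and we pass to subsequences without changing notation. The integers $a$, $db$ and $c$ are pairwise coprime. By \cite[Theorem 2]{DG}, each equation $x^4+dy^2=Cz^\ell$ has finitely many primitive solutions. So we can assume that
\begin{equation}\label{eq:notpower}
c\text{ is not of the form }2^i3^jz^\ell .
\end{equation}

\subsection{What rank two gives}
By \eqref{eq:notpower}, $c$ has a prime factor larger than $3$, as required in Ellenberg's large image theorem. We can then apply \cite[Theorem 2.12]{GPV}, as in the first part of the proof of \cite[Theorem 2.16]{GPV}, where the hypotheses on $d$ play no other role. Along a subsequence we obtain one elliptic curve $E_0/K$, without complex multiplication and with good reduction outside $2$, such that
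\[
E_{a,b}[p]\simeq E_0[p].
\]
By the proof of \cite[Theorem 2.4]{GPV}, $E_0$ is a $\Q$-curve with the same cocycle class as $E_{a,b}$. So the cyclic isogeny from $E_0$ to its conjugate has degree $2s^2$ for some $s$. Dividing by the subgroup of order $s$ of its kernel, we can assume that $s=1$. In particular $E_0$ has a $K$-rational point of order $2$.

\begin{prop}\label{prop:ranktwo}
If $c$ is odd along the sequence, then $d\in\{7,15,31,47,127,255\}$. If $c$ is even, then for large $p$ we have $p\nmid c$ and $\ell\nmid a$, and any given odd prime does not divide $c$.
\end{prop}

\begin{proof}
Take the coordinate $u$ on $X_0(2)$ for which the Atkin--Lehner involution is $u\mapsto1/u$ and
\[
j=\frac{64(u+4)^3}{u^2},\qquad j-1728=\frac{64(u+1)(u-8)^2}{u^2}.
\]
The curve $E_{a,b}$ has $u=(a^2+b\sqrt{-d})/(a^2-b\sqrt{-d})$. Note that $j$ is integral at $\fp$ exactly when $|v_\fp(u)|\le6$.

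The curve $E_0$ has a coordinate $u_0\neq\pm1$ with $u_0\bar u_0=1$. By good reduction, at every odd prime $u_0$ is a unit and $1+u_0$ has even valuation. The quotient $(1+u_0)/(1-u_0)$ lies in $\Q\sqrt{-d}$, so it has odd valuation at the primes dividing $d$. It follows that $u_0\equiv1$ at those primes. Write $u_0=\beta/\bar\beta$, with $\beta$ an algebraic integer not divisible by any rational prime. Then $\beta$ is prime to $d$, so it generates a power of $\fp$ or of $\bar\fp$. Its trace $\bar\beta(1+u_0)$ is an odd square up to sign. After changing the sign of $\beta$ we get
\[
2\beta=a_0^2+b_0\sqrt{-d},\qquad a_0^4+db_0^2=2^k,\qquad |v_\fp(u_0)|=k-2 .
\]

If $c$ is odd, then $E_{a,b}$ has potentially good reduction at $\fp$. If $c$ is even, it has potentially multiplicative reduction and $p\nmid v_\fp(j)$. Comparing the orders of inertia modulo $p$, we find $k\le8$ in the first case and $k\ge9$ in the second. The values $k\le8$ give the six listed $d$. In the second case $E_0$ is a twist of a curve in $\cE_d$.

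At a given odd prime, and for large $p$, the curve $E_{a,b}$ has good reduction and the same trace as $E_0$ \cite[Lemma 2.14]{GPV}. So that prime does not divide $c$. If $\ell\mid a$, then $j(E_{a,b})\equiv1728\pmod\ell$, against hypothesis (2). Finally, if $p\mid c$, then $p$ splits in $K$ and $E_{a,b}$ is multiplicative above $p$. The trace of $E_0$ at such a prime is then congruent to $\pm1$ modulo $p$, hence equal to $\pm1$ by Hasse's bound. But this trace is even.
\end{proof}

From now on $c$ is even. Put
\[
A=\frac{a^2+b\sqrt{-d}}2,\qquad\text{so that}\quad \Tr A=a^2,\quad A\bar A=c^p/4 .
\]
The integers $A$ and $\bar A$ are coprime. By \eqref{eq:notpower}, $t_A$ is not an $\ell$-th power. By Proposition \ref{prop:ranktwo}, Theorem \ref{thm:aut} applies and gives a cuspidal representation $\pi_A$.

\subsection{Lowering the level in rank $\ell$}
Let $\rho=M_p(A)$, and let $\bar\rho$ be the reduction of the lattice given by cohomology with $\Z_p$-coefficients.

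\begin{lemma}\label{lem:irr}
For $p$ large, the following hold.
\begin{enumerate}
\item $\pi_A$ is unramified outside $2dc$, and $\rho$ is crystalline at $p$ with weights $0,\dots,\ell-1$.
\item $\bar\rho|_{\Gal_K}$ is unramified outside $2p$, and $\rho|_{\Gal_K}$ is unramified at the primes dividing $d$.
\item $\rho(I_2)$ is unipotent, and $\bar\rho(I_2)$ is generated by a regular unipotent element.
\item $\bar\rho$ is absolutely irreducible over every Galois extension of $\Q$ of degree prime to $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
At a prime $\fq\nmid2c\lambda$ of $K$, the elements $A$ and $t_A$ are units and $v_\fq(1-t_A)=2v_\fq(a)$. The monodromy at $1$ has order two, so $M_\lambda(A)|_{\Gal_K}$ is unramified at $\fq$. Since $p\nmid c$, local-global compatibility gives (1).

A prime $q\mid c$ splits in $K$, and we compute at the factor $\fq$ that divides $\bar A$. There $A$ is a unit. If $q$ is odd, then $v_\fq(t_A)=pv_q(c)$, so inertia acts through the $p$-th power of a unipotent matrix. This proves (2). If $q=2$, then $A=a^2-\bar A$ is a square in $K_\fq=\Q_2$, and $v_\fq(t_A)=pv_2(c)-2$. So Proposition \ref{prop:two} applies. The eigenvalues of $\rho(I_2)$ are then $p$-power roots of unity of degree at most $\ell$ over $\Q_p$, hence trivial. This proves (3).

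Let $W\subset\bar\rho\otimes\overline\F_p$ be a subrepresentation of dimension $j$, with $0<j<\ell$, and let $\mu=\det W$. The character $\mu^2$ is unramified outside $p$. By (1) and \cite{FL}, $\mu^2=\omega^{-2s}$ with $0\le s\le\ell^2$. By (3), $W$ belongs to the unique $I_2$-stable flag. Frobenius at $2$ acts on the graded pieces of this flag, from the bottom up, by $\alpha,2\alpha,\dots,2^{\ell-1}\alpha$ for some $\alpha$, and self-duality gives $\alpha^{2\ell}=1$. Hence
\[
2^{2\ell s}\equiv2^{\ell j(j-1)}\pmod p,
\]
and $2s=j(j-1)$ for large $p$.

Now evaluate $\mu^2$ at Frobenius at $\ell$. The square of a product of $j$ eigenvalues is congruent to $\ell^{j(j-1)}$ modulo a prime above $p$. This square is an algebraic integer of bounded degree, all of whose conjugates have absolute value $\ell^{j(\ell-1)}$. So $p$ is bounded, and for large $p$ the representation $\bar\rho$ is absolutely irreducible. Its restriction to a normal subgroup of index prime to $p$ is semisimple and contains a regular unipotent element. This proves (4).
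\end{proof}

The next step is the method of Khare and Wintenberger, in the form used over $\Q$ by Boxer, Calegari and Gee \cite[\S3]{BCG}.

\begin{prop}\label{prop:lower}
For $p$ large there is a regular algebraic self-dual cuspidal representation $\Pi$ of $\GL_\ell(\mathbb A_\Q)$, of the same weight as $\pi_A$ and unramified outside $2d$, such that $\bar r_p(\Pi)\simeq\bar\rho$. At the primes dividing $2d$, the representations $r_p(\Pi)$ and $\rho$ have the same semisimplification on inertia.
\end{prop}

\begin{proof}
Twisting $\rho$ by $\epsilon^{(\ell-1)/2}$ and by a character of order at most $2$, we can regard it as a representation into $\SO_\ell$. Let $R$ be the universal ring of $\SO_\ell$-deformations of its reduction which are unramified outside $2dp$, have the inertial types of $\rho$ at the primes dividing $2d$, and are crystalline with the weights of $\rho$ at $p$. The local deformation rings are non-zero, since $\rho$ gives points on them. The weights are regular, the representation is odd by Lemma \ref{lem:cong}, and $H^0(\Q,\mathfrak{so}_\ell(1))=0$ by Lemma \ref{lem:irr}(4). Under these conditions $\dim R\ge1$, by \cite[Theorem B]{BG}.

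Let $E$ be an imaginary quadratic field in which the primes dividing $2dp$ split. By Lemma \ref{lem:irr}, $\bar\rho|_{\Gal_E}$ is irreducible over $E(\zeta_p)$, and it has an automorphic lift which is Fontaine--Laffaille at $p$. Choose a component of the local lifting ring at each prime dividing $2d$, and the crystalline condition at $p$. By \cite[Theorem 4.4.1]{BLGGT}, some automorphic lift unramified outside $2dp$ satisfies these conditions. By \cite[Theorem 2.3.2]{BLGGT}, the corresponding polarized deformation ring over $E$ is finite over $\Z_p$. There are finitely many choices of components, and restriction to $\Gal_E$ is a finite map of deformation spaces. So $R$ is finite over $\Z_p$, and it has a point in characteristic zero.

Undo the twist. The resulting lift is automorphic over $E$ by \cite[Theorem 4.2.1]{BLGGT}, and over $\Q$ by solvable descent. Local-global compatibility gives the local properties of $\Pi$.
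\end{proof}

\subsection{Proof of Theorem A}
By Proposition \ref{prop:ranktwo}, it is enough to reach a contradiction when $c$ is even. The representations $\Pi$ of Proposition \ref{prop:lower} have fixed weight and are tamely ramified, so their conductors divide $(2d)^\ell$. There are finitely many of them, and we can assume that $\Pi$ is constant along the sequence.

Fix a prime $q\nmid2d$. For large $p$ we have $q\nmid c$, so $\pi_A$ is unramified at $q$. By \eqref{eq:trace} and strong multiplicity one, $\pi_A$ has rational Hecke polynomials. Their roots are algebraic integers of absolute value $q^{(\ell-1)/2}$, so the polynomial at $q$ lies in a finite set. It is congruent to that of $\Pi$ modulo a prime above $p$. Therefore
\begin{equation}\label{eq:equal}
\Pi\text{ and }\pi_A\text{ have the same Hecke polynomial at }q\text{ once }p\text{ is large.}
\end{equation}
The same argument applies over $K$ at a prime $\fq\mid d$, by Lemma \ref{lem:geom}. There inertia acts unipotently, and all Frobenius eigenvalues of $\Pi$ have the same absolute value. So the monodromy operator of $\Pi$ at $\fq$ vanishes.

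Let $\sigma=r_\ell(\Pi)$, and let $\bar\sigma$ be its semisimplified reduction. It has the following properties.
\begin{enumerate}
\item[(a)] Complex conjugation has trace $\pm1$ on $\sigma$, by \cite[Theorem 1.1]{CLH}.
\item[(b)] $\bar\sigma$ satisfies the hypotheses of Lemma \ref{lem:group}, by (a), \eqref{eq:equal}, Lemma \ref{lem:cong} and Chebotarev's theorem.
\item[(c)] $\sigma$ is crystalline and ordinary at $\ell$ with weights $0,\dots,\ell-1$, by \eqref{eq:equal} for $q=\ell$ and Theorem \ref{thm:aut}.
\item[(d)] $\bar\sigma|_{\Gal_{F_0}}$ is unramified outside $2\ell$, and its inertia groups above $2$ and $\ell$ are $\ell$-groups.
\end{enumerate}
For (d), note that $F_0$ and $K$ have the same inertia groups at the primes dividing $d$, that $\sigma(I_2)$ is unipotent, and that $\omega$ is trivial on the inertia group of $F_0$ at $\ell$.

In case (i) of Lemma \ref{lem:group}, the character $\psi$ is unramified at all finite primes by (d). By (a), its signs at the real places of $F_0$ add up to $0$ or $\pm2$. So it defines a balanced extension of $F_0$, against hypothesis (3).

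In case (ii), the action of $\Gal_{F_0}$ on the coordinate lines cuts out a cyclic extension $N/F_0$ of degree $\ell$. By (d) and hypothesis (1), it is ramified above $2$ or above $\ell$. Let $\kappa':\Gal(F_0/\Q)\to\F_\ell^\times$ be the slope of the affine action, which is also the action by conjugation on $\Gal(N/F_0)$. We claim that $\kappa'=\kappa$.

If $N/F_0$ is ramified above $2$, then $\kappa'$ sends the arithmetic Frobenius at $2$ to $2$. So does $\kappa$, since $2$ splits in $K$. This element generates $\Gal(F_0/\Q)$, because $2$ is a primitive root. If $N/F_0$ is ramified above $\ell$, then by (d) the image under $\bar\sigma$ of the inertia group of $F_0$ at $\ell$ is generated by one element $g$ of order $\ell$, which permutes the lines cyclically. So $g$ is regular unipotent. By (c), the inertia group $I_\ell$ of $\Q$ preserves a flag whose first two graded pieces are $1$ and $\omega^{-1}$. Hence $hgh^{-1}=g^{\omega(h)}$ for $h\in I_\ell$. As $F_0$ is totally ramified at $\ell$, the claim follows in this case too.

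The set of lines is thus a non-trivial torsor under $\T[\ell]$. Kummer theory attaches to it a class in $K^\times/K^{\times\ell}$ of trivial norm. Its valuations are divisible by $\ell$ outside $2\ell$ by (d), and also at $\ell$ because $\ell$ is inert. Since $\ell\nmid h_K$, the class is a power of $\tau$. So the stabilizer of a suitable line is $\Gal_{F_1}$, and it acts on that line by a quadratic character $\psi$.

Let $\nu(g)$ be the product of the non-zero entries of the matrix $\bar\sigma(g)$. This is a character of $\Gal_\Q$, and we claim that $\psi\nu$ is unramified at all finite primes of $F_1$. By (d), an inertia element that acts diagonally acts trivially. Let $g$ be an inertia element of $\Gal_{F_1}$ whose permutation has order $m>1$. It fixes one line, and its other cycles have length $m$. Since $\bar\sigma(g)^m=1$, the product of the signs along each of those cycles is $1$. Hence $\nu(g)=\psi(g)$, as claimed.

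By (a), the signs of $\psi\nu$ at the real places add up to $\pm1$. So $F_1$ has a balanced extension, against hypothesis (3). This completes the proof. \qed

\begin{remark}
A curve in $\cE_d$ has its own motive of rank $\ell$, with $|v_\fp(t)|=k-2$. Its character $\chi_A$ is unramified at $2$ when $k-2\ge2\ell$. So one should take $\ell>k/2-1$. The point of raising the rank is that the family then degenerates only on a smaller $2$-adic disc. This disc contains the solutions with large exponent, but no longer the obstructing point.
\end{remark}

\subsection{The equation $x^4+943y^2=z^p$}

\begin{proof}[Proof of Theorem B]
We apply Theorem A with $d=943=23\cdot41$ and $\ell=5$. The prime $5$ is inert in $K$, and $2$ is a primitive root modulo $5$. We can take $\varpi=(9+\sqrt{-943})/2$, of norm $2^8$. Then $\tau=(\varpi/16)^2$.

\emph{Condition (1).} Counting reduced forms gives $h(-943)=16$ and $h(-4715)=24$. Suppose that $F_0$ has an unramified cyclic extension of degree $5$. We can choose it so that $\Gal(F_0/\Q)$ acts on its group by a power $\kappa^i$. The exponent $i$ is odd, because $\Q(\sqrt5)$ has class number one. Then $\kappa^i/\omega$ is the character of $\Q(\sqrt{-943})$ or of $\Q(\sqrt{-4715})$, and $5$ splits in neither field. Kummer theory gives an element of that field which is not a fifth power but generates the fifth power of an ideal. This contradicts the class numbers above.

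\emph{Condition (2).} The curves in $\cE_d$ have $u\in\tau^\Z$, and $\varpi^2+\varpi+1\equiv0\pmod5$. So $u$ reduces to a cube root of unity. The value $u=1$ gives $j=0$ in characteristic $5$, which is supersingular. The other two values are the reductions of $u=17\pm12\sqrt2$, which give the curves with complex multiplication by $\Z[\sqrt{-6}]$. The curve $Y^2=X^3+X$ is ordinary at $5$, with endomorphism algebra $\Q(i)$, so it is isogenous to none of them.

\emph{Condition (3).} Let $\psi$ be a quadratic character of a totally real field, unramified at all finite primes. If an element $\beta$ generates the square of an ideal, then Artin reciprocity shows that $\beta$ is negative at an even number of the real places where $\psi$ is non-trivial.

The extension $F_0/\Q(\sqrt5)$ is ramified only at primes with residue fields $\F_5$, $\F_{23^2}$ and $\F_{41}$, in which $-1$ is a square. By Hasse's norm theorem, $-1$ is the relative norm of some $\beta\in F_0$. Then $(\beta)=\mathfrak a/\mathfrak a'$, where $\mathfrak a'$ is the conjugate of $\mathfrak a$, and $\mathfrak a\mathfrak a'$ is generated by some $e\in\Q(\sqrt5)$. The element $e\beta$ generates $\mathfrak a^2$ and has totally negative relative norm. So it is negative at exactly two real places, which are adjacent in the cyclic order given by $\Gal(F_0/\Q)$. Using its conjugates as well, we see that $\psi$ has the same sign at all four places. Thus $F_0$ has no balanced extension.

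The field $F_1$ is generated by $\theta=2(w+w^{-1})$, where $w^5=\varpi/16$. The minimal polynomial of $\theta$ is
\[
X^5-20X^3+80X-18,
\]
with roots close to $-3.73,\ -2.53,\ 0.23,\ 2.16,\ 3.87$. It is Eisenstein at $2$, so $(2)=\fp_2^5$. The Newton polygon of $\theta+2$ at $5$ shows that $(5)=\fp_5\fq_5^4$, and that $\theta+2$ has valuation one at both primes. Computing norms, we find
\begin{align*}
(\theta)&=\fp_2\fp_3^2, & (\theta+2)&=\fp_2\fp_5\fq_5, & (2\theta-1)&=\fp_5^3\fq_5,\\
(4-\theta)&=\fp_2\fp_{23}, & (3\theta+11)&=\fp_5^2\fq_5\fp_{23},\\
(\theta^2-6)&=\fp_2^2\fp_3\fp_{19}, & (2\theta+9)&=\fp_3^3\fp_5\fq_5\fp_{19},
\end{align*}
where $\fp_3=(3,\theta)$, $\fp_{19}=(19,\theta-5)$ and $\fp_{23}=(23,\theta-4)$. So each of the following elements generates the square of an ideal.
\[
\begin{array}{l|ccccc}
\text{element}&\multicolumn{5}{c}{\text{signs}}\\ \hline
-1&-&-&-&-&-\\
2\theta&-&-&+&+&+\\
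2(\theta+2)(2\theta-1)&+&+&-&+&+\\
5(\theta+2)(3\theta+11)(4-\theta)&+&-&+&+&+\\
2(\theta+2)(2\theta+9)(\theta^2-6)&-&-&-&-&+
\end{array}
\]
Their signs generate $\{\pm1\}^5$. Hence $\psi$ is trivial at every real place, and $F_1$ has no balanced extension.
\end{proof}

\end{document}
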